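# Universality of the 1/l Law in Gradient Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a gradient network, every node of a substrate graph points to the highest node of its neighborhood. For i.i.d. heights on a sparse random graph of large mean degree $z$, the in-degree distribution is known to obey $R(l)\simeq 1/(zl)$. We extend this law to general nearly regular substrates and find how large an overlap $c$ between neighborhoods it tolerates. It holds at each single $l$ below the cutoff if $c\le z^{1/2-\eta}$, and the exponent $1/2$ is optimal. After binning it holds up to overlaps of order $z\ln\ln z/\ln z$, and this order is optimal. On the scale $l\sim z$ it holds if and only if the substrate has $o(z^3)$ four-cycles per node. We also determine exactly the least congested substrates of any given minimum degree.

## I. Introduction

Many processes on networks follow the steepest local slope of a scalar quantity, such as a load, a score or an energy. Toroczkai and Bassler [1] introduced gradient networks to describe the edges that carry such flows. The same construction appears in models of protein folding [3] and in the design of experiments on social networks [4].

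The central result on these networks is due to Toroczkai, Kozma, Bassler, Hengartner and Korniss [2]. They computed the in-degree distribution for an i.i.d. field on the binomial random graph, and a saddle-point evaluation gave the power law $1/(zl)$. A substrate with a narrow degree distribution thus carries a scale-free flow network.

Their computation depends on the independence of the edges. Lattices, hypercubes and conformation spaces have no such independence and contain many short cycles. On which substrates does the law survive? We answer this question at three resolutions, using an exact identity that holds on every graph.

Section II gives the definitions and the identity. Section III states the results on the in-degree distribution and compares them with earlier work. Section IV derives them, apart from one Fourier estimate that is proved in the Appendix. Section V identifies the substrates of least congestion.

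## II. Definition of the gradient network and its death process

Let $G$ be a simple graph on $N$ nodes. Node $i$ has degree $k_i$, and $\Gamma_i$ consists of $i$ and its neighbors. The scalars $h_i$ are i.i.d. with a continuous distribution, and each node $i$ points to the highest node of $\Gamma_i$.

The in-degree $K_v$ is the number of neighbors pointing to $v$. As in [2], self-loops are not counted. We write
$$r_v(l)=\Pr(K_v=l),\qquad R(l)=\frac1N\sum_v r_v(l).$$

Only the order of the scalars matters. We may therefore take $h_i=-T_i$ with $T_i$ exponential of mean one, and we say that node $i$ *rings* at time $T_i$.

Fix $v$ and drop it from the notation. For a neighbor $w$ of $v$ and a node $y\ne v$, put
$$A_w=\Gamma_w\setminus\{v\},\qquad B_y=\{w\sim v:\ y\in A_w\}.$$
Let $S(t)$ be the set of neighbors $w$ such that no node of $A_w$ has rung by time $t$, and let $K(t)=|S(t)|$. Then $S(t)$ is a Markov death process: at rate one, each $y$ removes the $m_y=|B_y\cap S(t)|$ survivors that lie in $B_y$.

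The neighbors pointing to $v$ are exactly those in $S(T_v)$. Quantities without a time argument are evaluated at $T_v$. Since $T_v$ is independent of the process,
$$\mathbb E f(S)=\int_0^\infty e^{-t}\,\mathbb E f(S(t))\,dt. \tag{1}$$

### A. A general crossing identity

The rate at which $K(t)$ drops below level $l$ is
$$X_l=\#\{y:\ K-m_y<l\le K\}.$$

*On every graph, for $1\le l\le k_v$,*
$$\mathbb E X_l=\Pr(K<l). \tag{2}$$
*For all other integers $l$, $X_l=0$.*

To see this, let $\tau$ be the time of the unique jump that crosses level $l$. Then $\Pr(K<l)=\Pr(\tau\le T_v)=\mathbb Ee^{-\tau}$. The density of $\tau$ is $\mathbb EX_l(t)$, so (1) gives (2).

If $G$ has no cycles of length three or four, the sets $A_w$ are disjoint and every $m_y\le1$. Averaging (2) over $v$ then gives, for any degree sequence,
$$l\,z_l\,R(l)=\frac{\#\{v:k_v\ge l\}}{N}-\sum_{j\ge l}R(j). \tag{3}$$
Here $z_l$ is the mean substrate degree of the nodes that point to a node of in-degree $l$.

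This explains the power law. With $l$ survivors of degree about $z$, the next death takes a time of about $1/(zl)$. Short cycles cause simultaneous deaths, so levels can be skipped, and the problem is to control the skipping.

## III. The in-degree distribution on general substrates

For the random graph $G_{N,p}$, with $R$ averaged also over the graph, Ref. [2] obtained
$$R(l)=\frac1N\sum_{n=0}^{N-1}\binom{N-1-n}{l}\,[p(1-p)^n]^l\,[1-p(1-p)^n]^{N-1-n-l}. \tag{4}$$
From this it deduced $R(l)\simeq 1/(zl)$ for $N\to\infty$ at fixed large $z=Np$.

We replace the random graph by a local deterministic condition. Call $v$ *$(z,\delta,c)$-homogeneous* if

- $v$ and its neighbors have degrees in $[(1-\delta)z,(1+\delta)z]$, and
- $|\Gamma_i\cap\Gamma_j|\le c$ for every $i\in\Gamma_v$ and every $j\ne i$.

Put $\varepsilon=c/z$. Limits are taken as $z\to\infty$ and $\delta\to0$. They are uniform over the graph and require no relation between $N$ and $z$.

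**Theorem 1 (single values).** *Fix $0<\eta<1/2$. If $v$ is $(z,\delta,c)$-homogeneous with $c\le z^{1/2-\eta}$, then*
$$r_v(l)=\frac{1+o(1)}{zl}\qquad\text{uniformly for }1\le l\le(1-\eta)z. \tag{5}$$

**Theorem 2 (windows).** *Let $v$ be $(z,\delta,c)$-homogeneous, and assume that*
$$\varepsilon\ln z\to0\qquad\text{or}\qquad \delta+\varepsilon\le\frac{\ln\ln z}{50\ln z}. \tag{6}$$
*Let $I=[a,b]\subset[1,(1-\delta)z]$ be a window of $L$ consecutive integers with $L/(\varepsilon b)\to\infty$. Then*
$$\frac1L\sum_{l\in I}zl\,r_v(l)\to1. \tag{7}$$

Theorem 2 covers all logarithmic bins and all single values $l=o(z/c)$. Both theorems pass from $r_v$ to $R$ when all but a fraction $o(z^{-2})$ of the nodes are homogeneous.

The overlap conditions are essentially the best possible, as Section IV E shows:

- The exponent $1/2$ in Theorem 1 cannot be increased.
- Equation (7) can fail for windows whose length is of order $\varepsilon b$.
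- The constant $1/50$ in (6) cannot be replaced by any constant above $2$.

At the coarsest resolution there is a necessary and sufficient condition. Let $F(x)=\sum_{l\le xz}lR(l)$. This is the expected fraction of nodes that point to a neighbor of in-degree at most $xz$, and the $1/(zl)$ law predicts $F(x)=x$ on $[0,1]$.

**Theorem 3 (the scale $l\sim z$).** *Let all degrees of $G$ lie in $[(1-\delta)z,(1+\delta)z]$, and let $G$ have $\kappa Nz^3$ four-cycles. Then*
$$2\kappa-O(\delta+1/z)\le\int_0^1|F(x)-x|\,dx\le4\kappa+O(\delta+1/z). \tag{8}$$
*Hence the law holds on this scale if and only if $\kappa\to0$.*

Theorem 1 contains the scaling law of [2], with a relative error that vanishes uniformly. It also locates the point where that law ends. On $G_{N,p}$, Eq. (5) holds for $R$ whenever $z\to\infty$ and $z\le N^\beta$ with $\beta<2/3$. It fails for $z=N^\beta$ with $2/3<\beta<1$.

The closest later work is by Ravasz, Gnanakaran and Toroczkai [3]. They state that the power law can be proved on homogeneous substrates without cycles of length three or four. A generating function for the configuration model was also announced in lectures by Toroczkai, as joint work with Clauset, Moore and López; we know of no published version. We therefore regard the tree-like case as known.

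For substrates with short cycles, including high-dimensional lattices and random geometric graphs, Ref. [3] proposed universality on numerical grounds. Theorem 1 proves the law for hypercubes and periodic lattices of growing dimension, where $c\le3$. Random geometric graphs on the two-dimensional torus with $z\gg\ln N$ behave differently. They are nearly regular and can be partitioned into cliques of order $z$, so $\kappa$ stays away from zero and Theorem 3 rules out the law $1/(zl)$.

A $1/l$ law also occurs for traceroute trees in random graphs, where exposure processes have been used to derive it [5,6]. Those arguments use the randomness of the graph, while ours uses only that of the field.

## IV. Derivation of the 1/l law

Write $\rho(l)=zl\,r_v(l)$ and $\rho(I)=\sum_{l\in I}\rho(l)$. At a homogeneous node, $|B_y|\le c$ and $|A_w\cap A_{w'}|\le c$ for $w\ne w'$. Double counting gives, in every state,
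$$(1-\delta)zK\le\sum_y m_y\le(1+\delta)zK,\qquad \sum_y m_y(m_y-1)\le cK^2. \tag{9}$$
With $t_*=2\ln z/z$ we have $\mathbb EK(t_*)\le 2z\cdot z^{-2(1-\delta)}\to0$. Since also $\Pr(T_v\le t_*)\to0$, it follows that $r_v(0)\to1$.

### A. The law in windows

**Upper bound.** Let $I=[a,b]$ be any window of $L$ positive integers, and let $M\ge0$ be an integer. Sum (2) over $a-M\le l\le b$. The total is at most $L+M$. When $K\in I$, each $y$ is counted at least
$$\min(m_y,M+1)\ge m_y-\frac{m_y(m_y-1)}{M+1}$$
times. By (9),
$$\Big(1-\delta-\frac{\varepsilon b}{M+1}\Big)\rho(I)\le L+M. \tag{10}$$
The choice $M=\lfloor4\varepsilon b\rfloor$ gives, for every window,
$$\rho(I)\le 2L+8\varepsilon b. \tag{11}$$

For a window as in Theorem 2, choose instead $M=\lfloor\sqrt{\varepsilon bL}\rfloor$. Then $M=o(L)$ and $\varepsilon b=o(M+1)$, so (10) yields $\rho(I)\le(1+o(1))L$.

**Lower bound.** Keep this $M$ and sum (2) over $a\le l\le b-M$. States with $K<a$ contribute nothing, and states with $K\in I$ contribute at most $\sum_y m_y$. When $K>b$, a node $y$ contributes at most $L$, and only if it is counted by $X_{b-M}$. Therefore
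$$(L-M)\,r_v(0)\le(1+\delta)\rho(I)+L\Theta,\qquad \Theta=\mathbb E[X_{b-M};\,K>b]. \tag{12}$$
It remains to prove that $\Theta\to0$.

Suppose first that $K=b+i$ with $1\le i\le b$. A crossing requires $m_y>i+M$, so (9) gives $X_{b-M}\le cK^2/(i+M)^2$. These states contribute at most
$$2\varepsilon b\sum_{i=1}^b\frac{\rho(b+i)}{(i+M)^2}.$$
Cut the sum into blocks of length $M+1$. By (11), each block has $\rho$-mass $O(M+1)$. In the $u$-th block, $i+M\ge u(M+1)$. The contribution is thus $O(\varepsilon b/(M+1))=o(1)$.

If $K>2b$, a crossing requires $m_y>K/2$. We call such a jump *long*. It has $m_y(m_y-1)\ge K^2/8$, so $X_{b-M}\le8c$. By (11), $\Pr(j\le K<2j)\le4/z$ for every $j\ge1$. Each dyadic range of $K$ therefore contributes at most $32\varepsilon$.

The total is $O(\varepsilon\ln z)$, which proves Theorem 2 under the first alternative in (6).

### B. Exclusion of long jumps

Now assume the second alternative in (6), and put $\omega=\delta+\varepsilon$. The range $2b<K\le1/\varepsilon$ contributes $O(\varepsilon\ln(1/\varepsilon))=o(1)$ to $\Theta$. Level $b-M$ is crossed only once. By (1), the rest of $\Theta$ is therefore at most the probability that a long jump ever starts above $1/\varepsilon$. We show that this probability tends to zero.

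Let $\zeta$ be the first time at which a long jump occurs or $K(t)\le1/\varepsilon$. Define
$$Y(t)=\frac{e^{-(1+6\omega)zt}}{K(t)}\quad(t<\zeta),\qquad Y(t)=0\quad(t\ge\zeta).$$
A jump with $p_y=m_y/K\le1/2$ multiplies $1/K$ by at most $1+p_y+2p_y^2$. Before $\zeta$, Eq. (9) gives
$$\sum_y p_y\le(1+\delta)z,\qquad \sum_y p_y^2\le c+\frac{(1+\delta)z}{K}\le3\varepsilon z.$$
Hence $Y$ is a nonnegative supermartingale, with $Y(0)\le2/z$. For any $\lambda>0$, the maximal inequality shows that, except with probability $2\lambda$,
$$K(t)\ge\lambda z\,e^{-(1+6\omega)zt}\qquad\text{for all }t<\zeta. \tag{13}$$

For $K>1/\varepsilon\ge8$, the rate of long jumps is at most $24K^{-3}\sum_y m_y(m_y-1)(m_y-2)$. Three distinct sets $A_w$ cover at least $3(1-\omega)z$ nodes, and $\sum_y|B_y|^3\le4c^2z^2$. At time $t$, therefore,
$$\mathbb E\sum_y m_y(m_y-1)(m_y-2)\le4c^2z^2e^{-3(1-\omega)zt}.$$

We integrate the rate up to $t_*$ over the states that satisfy the bound in (13). This bounds the probability in question by
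$$2\lambda+\Pr(K(t_*)>0)+192\,\lambda^{-3}\varepsilon^2z^{42\omega}\ln z.$$
By (6), $\varepsilon^2z^{42\omega}\ln z\le(\ln z)^{-0.16+o(1)}$. With $\lambda=(\ln z)^{-0.04}$, all three terms tend to zero. This completes the proof of Theorem 2.

### C. The law at single values

We may enlarge $c$ to $z^{1/2-\eta}$. For $l\le1/(\varepsilon\ln z)$, Theorem 2 with $L=1$ already gives (5). So assume $1/(\varepsilon\ln z)<l\le(1-\eta)z$, and set
$$\gamma=\frac\eta6,\quad V=\max(1,\varepsilon l),\quad \theta_0=\frac{z^{-2\gamma}}{V},\quad t_0=\frac{\eta}{4z},\quad t_1=\frac{\ln(4z/l)}{(1-\delta)z}. \tag{14}$$
Then $V\le c$, $V\le\varepsilon l\ln z$, and $\theta_0l\ge z^{1/2}$. The Appendix proves the uniform estimate
$$|\mathbb Ee^{\mathrm i\theta K(t)}|=O(z^{-3})\qquad(t_0\le t\le t_1,\ \ \theta_0\le|\theta|\le\pi). \tag{15}$$

Let $L=\lceil z^\gamma V\rceil=o(l)$ and $I=[l,l+L-1]$. Theorem 2 applies to $I$. It therefore suffices to show that $r_v$ varies by $o(1/(zl))$ on $I$.

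**Restricting the time.** Let
$$\tilde r(j)=\int_{t_0}^{t_1}e^{-t}\Pr(K(t)=j)\,dt\le r_v(j).$$
We have $\mathbb EK(t_0)\ge(1-\eta/2)z$ and $\mathbb EK(t_1)\le l/2$. The overlap bound gives
$$\operatorname{Var}K(t)\le \mathbb EK(t)+(e^{ct}-1)(\mathbb EK(t))^2.$$
For $j\in I$, Chebyshev's inequality shows that the events $K(t_0)\le j$ and $K(t_1)\ge j$ have probability $O(\varepsilon\ln z)$.

Level $j$ is left at rate at least $(1-\delta)zj/c$. By the strong Markov property,
$$r_v(j)-\tilde r(j)=O\Big(\frac{c\,\varepsilon\ln z}{zl}\Big)=o\Big(\frac1{zl}\Big),\qquad j\in I. \tag{16}$$

**Smoothing.** Fix a smooth function $\chi$ equal to one on $[-1,1]$ and to zero outside $[-2,2]$. Put
$$\phi(j)=\frac1{2\pi}\int\chi(\theta/\theta_0)e^{-\mathrm i\theta j}\,d\theta.$$
By (15) and Fourier inversion, $\tilde r=\tilde r*\phi+O(z^{-3})$. The Fourier transform of $\chi$ has a rapidly decaying derivative, and $L\theta_0\le2z^{-\gamma}$. For $j\in I$ it follows that
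$$|\tilde r(j)-\tilde r(l)|\le O(L\theta_0^2)\sum_i\frac{r_v(i)}{(1+\theta_0|l-i|)^{10}}+O(z^{-3}).$$

The terms with $i<l/2$ add up to $O(z^{-5})$. Cut the remaining range into windows of length $\lceil1/\theta_0\rceil$. By (11) and $\varepsilon l\le1/\theta_0$, each window has probability $O(1/(\theta_0zl))$. The right side is therefore
$$O\Big(\frac{L\theta_0}{zl}\Big)+O(z^{-3})=o\Big(\frac1{zl}\Big).$$
Together with (16), this proves Theorem 1.

### D. The four-cycle criterion

Write $\xi=\delta+1/z$. A node $w$ points to a given neighbor with probability $1/(k_w+1)$. Hence $\mathbb EK_v=O(1)$ and $1-O(1/z)\le\sum_l lR(l)\le1$.

Summing (2) over $l>j$ gives
$$k_v-j-\mathbb EK_v\le(1+\delta)z\,\mathbb E[K_v;\,K_v>j].$$
Averaging over $v$ with $j=\lfloor xz\rfloor$ yields $F(x)\le x+O(\xi)$. Consequently,
$$\int_0^1|F-x|\,dx=\int_0^1(x-F)\,dx+O(\xi)=\frac1z\sum_l l(l-1)R(l)-\frac12+O(\xi). \tag{17}$$

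Let $w\ne w'$ be neighbors of $v$ with $uz$ common neighbors other than $v$. Both point to $v$ with probability
$$\frac1{|\Gamma_w\cup\Gamma_{w'}|}=\frac1z\Big(\frac1{2-u}+O(\xi)\Big).$$
For $0\le u\le1+\delta$, the difference $1/(2-u)-1/2$ lies between $u/4$ and $u/2+O(\delta)$.

There are $Nz^2(1+O(\xi))$ ordered triples $(v,w,w')$. The sum of $uz$ over them counts every four-cycle eight times, so it equals $8\kappa Nz^3$. Substituting into (17) proves Theorem 3.

### E. Random graphs and optimality of the conditions

**Random graphs with $z\le N^\beta$, $\beta<2/3$.** Take any $\eta>0$ small enough that $Np^2=z^2/N\le z^{1/2-2\eta}$. Set $\delta=z^{-1/3}$ and $c=z^{1/2-\eta}$.

By Chernoff's bound, the degree condition fails at $v$ with probability $e^{-\Omega(z^{1/3})}$. A failure of the overlap condition requires a pair $i\in\Gamma_v$, $j\ne i$, with at least $u=\lfloor c\rfloor-2$ common neighbors other than $v$. The expected number of such pairs is at most
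$$(1+z)N\frac{(Np^2)^u}{u!}=(1+z)z^2\frac{(Np^2)^{u-1}}{u!}=o(z^{-2}).$$
Thus (5) holds for the averaged distribution (4).

**Random graphs with $z=N^\beta$, $2/3<\beta<1$.** Now $p=z^{-1/2+\eta}$, where $\eta=3/2-1/\beta>0$ can be arbitrarily small. By Chernoff's bound, with probability tending to one all nodes are homogeneous with $\delta=z^{-1/3}$ and $c=2pz=2z^{1/2+\eta}$.

Equation (4) is a mixture of binomial laws with variances at most $z$. Their means $\mu_n=(N-1-n)p(1-p)^n$ satisfy $\mu_{n+1}\le(1-p)\mu_n$. Take the last $n$ with $\mu_n\ge z/2$, so that $\mu_n\sim z/2$.

The window $[\mu_n-pz/3,\ \mu_n-pz/6]$ is at distance at least $pz/6$ from every mean. By Bernstein's inequality, its mass is $e^{-\Omega(z^{2\eta})}$. By Markov's inequality, almost all realizations of the graph then have $R(l)\le z^{-3}$ throughout the window.

So the exponent $1/2$ in Theorem 1 is optimal. The window has length of order $\varepsilon b$, so the length condition in Theorem 2 is also needed.

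**Hamming graphs.** Take the words of length $g$ over $q+1$ letters, with $q=g^{2g}$, and join two words when they differ in one position. Then $z=gq$, $\delta=0$ and $c=q+1$. As $g\to\infty$,
$$\varepsilon\sim\frac1g\sim\frac{2\ln\ln z}{\ln z}.$$

The neighbors of $v$ form $g$ cliques of size $q$. Each $A_w$ consists of the clique of $w$ and $z-q$ outer nodes. Members of the same clique have disjoint sets of outer nodes.

Let $t=3\ln g/(2q)$. With probability at least $1-g^{-1/2}$, some node of every clique has rung by time $t$. In each clique, the number of members none of whose outer nodes has rung by time $t$ is binomial, with mean at least $qe^{-zt}=g^{g/2}$. By Chebyshev's inequality, all $g$ of these numbers are at least two with probability tending to one.

On these events, each clique has at all times either no survivors or at least two. Level $1$ is thus visited with probability $o(1)$. It is left at rate $z$, so $zR(1)\to0$. Hence (7) fails for the window $\{1\}$, although $L/(\varepsilon b)\to\infty$.

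## V. Which substrates are the least congested?

References [1,2] measure congestion by $J=R(0)$, the expected fraction of nodes that receive no flow. They found that $J$ stays bounded away from one on Barabási–Albert graphs, and proposed this as a reason for the emergence of scale-free networks.

Park et al. [8] showed that the comparison with random graphs depends on the mean degree. Later studies considered optimized fields [9] and degree correlations [10]. The following result compares all graphs of a given minimum degree.

**Theorem 4.** *If every degree of $G$ is at least $d\ge1$, then*
$$J\ge J_d=\prod_{j=1}^d\frac{dj}{dj+1}. \tag{18}$$
*Equality holds if and only if $G$ is $d$-regular and has no cycles of length three or four.*

To prove this, take the field uniform on $[0,1]$ and condition on $h_v=u$. The event that a neighbor $w$ does not point to $v$ has probability $1-u^{k_w}$, and it is increasing in the other scalars. By Harris's inequality [11], increasing events of independent variables are positively correlated.

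Put $\alpha_k(u)=-k\ln(1-u^k)$. Harris's inequality, followed by the inequality of arithmetic and geometric means, gives
$$J\ge\int_0^1\frac1N\sum_v\prod_{w\sim v}(1-u^{k_w})\,du\ge\int_0^1\exp\Big(-\frac1N\sum_w\alpha_{k_w}(u)\Big)du. \tag{19}$$

Next apply $e^{-x}\ge e^{-\alpha_d}(1+\alpha_d-x)$. Since $\int_0^1(1-u^d)^d\,du=J_d$, we obtain
$$J\ge J_d+\frac1N\sum_w(\Lambda_d-\Lambda_{k_w}),\qquad \Lambda_k=\int_0^1(1-u^d)^d\alpha_k(u)\,du. \tag{20}$$
Expanding the logarithm and evaluating the beta integrals gives
$$\Lambda_k=\sum_{n\ge1}\frac{\psi(kn)}{n^2},\qquad \psi(s)=\frac{s}{s+1}\prod_{j=1}^d\frac{dj}{dj+s+1}.$$

For $s\ge\max(d,2)$,
$$(\ln\psi)'(s)\le\frac1{s(s+1)}-\frac1{s+d+1}<0.$$
When $d=1$ we also have $\psi(1)=\psi(2)$. Hence $\Lambda_k<\Lambda_d$ for every integer $k>d$. This proves (18) and shows that equality forces $d$-regularity.

A cycle of length three or four through $v$ makes two of the sets $A_w$ intersect. The two corresponding events are then strictly positively correlated for $0<u<1$, so the first inequality in (19) is strict. On a $d$-regular graph without such cycles, the events are independent and $J=J_d$. This proves Theorem 4.

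For $d=3$ the optimum is $J_3=81/140\approx0.579$, well below the value $0.6955$ reported in [2] for Barabási–Albert graphs with $m=3$. Moreover, $1-J_d\le(1+\ln d)/d$. Every family with diverging minimum degree therefore becomes maximally congested, whether or not it is scale-free. For i.i.d. fields and a prescribed minimum degree, minimizing $J$ selects regular graphs without short cycles.

In summary, the law $1/(zl)$ is the occupation time of a death process, and it requires neither independent edges nor a tree-like substrate. The overlap it tolerates is about $\sqrt z$ for single values and of order $z\ln\ln z/\ln z$ for windows. We have not determined the best constant in (6), which lies between $1/50$ and $2$, or the behavior at $c=z^{1/2+o(1)}$.

## Appendix: Decay of the characteristic function

We prove (15). The idea is to expose a short interval of time last, so that $K(t)$ becomes an almost linear polynomial in independent signs. The combination of Taylor expansion and hypercontractivity in Step 2 is taken from Berkowitz's work on clique counts [7].

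By symmetry, let $\theta_0\le\theta\le\pi$. With the notation of (14), put
$$n=\Big\lceil\frac1{\theta^2V}\Big\rceil,\qquad H=cz^\gamma,\qquad s=\frac{10nH}{z^2}.$$
Then $n\le2z^{4\gamma}c$ and $\theta n\le z^{2\gamma}+\pi$. Since $c^2=z^{1-2\eta}$,
$$sz=O(z^{-\eta}),\qquad \theta^2s^2z^3=O(z^{-\eta}). \tag{A1}$$

**Step 1: choosing a time slice.** Let each $y\ne v$ with $B_y\ne\emptyset$ emit *proposals* as a Poisson process of rate two. Give each proposal an independent fair sign, and let $T_y$ be the time of the first proposal of $y$ with sign $-1$. This reproduces the law of the ringing times.

By (A1), $[0,t_0]$ contains $\lceil\ln^2z\rceil$ disjoint slices of length $s$. Index the proposals in one slice by $j$, and let $B_j$ be the set $B_y$ of the emitting node. Write
$$B_{\mathcal J}=\bigcap_{j\in\mathcal J}B_j,\qquad \nu(w)=\#\{j:w\in B_j\}.$$
Call the slice *good* if

1. $\nu(w)\le D:=\lceil2/\eta\rceil$ for all $w$;
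2. $\theta^2\sum_{|\mathcal J|\ge2}|B_{\mathcal J}|^2\le z^{-\eta/2}$;
3. $\sum_w\nu(w)\ge10nH$ and $\sum_w\nu(w)(\nu(w)-1)\le nH$.

Each condition holds with probability $1-o(1)$. For condition 1, $\nu(w)$ is Poisson with mean $2sk_w=O(z^{-\eta})$, and a union bound suffices.

For condition 2, let $\nu(w,w')$ count the sets $B_j$ containing both $w$ and $w'$. It is Poisson with mean $\mu=2s|A_w\cap A_{w'}|\le1$, and
$$\sum_{|\mathcal J|\ge2}|B_{\mathcal J}|^2=\sum_{w,w'}\big(2^{\nu(w,w')}-1-\nu(w,w')\big).$$
Each term has mean $e^\mu-1-\mu\le\mu^2$. The total mean is $O(s^2(z^3+z^2c^2))=O(s^2z^3)$, so (A1) and Markov's inequality apply.

For condition 3, the first sum equals $\sum_j|B_j|$. It has mean $(20+o(1))nH$ and variance at most $c$ times its mean, where $c=o(H)$. The second sum has mean $O(s^2z^3)=o(nH)$. Chebyshev's and Markov's inequalities give the claim.

The slices are independent, so the probability that none is good is at most $2^{-\ln^2z}$.

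Split $\mathbb Ee^{\mathrm i\theta K(t)}$ according to the first good slice. This choice does not depend on the signs. As a function of the signs $\sigma_j$ in a given slice, $K(t)$ equals
$$f(\sigma)=\sum_{w\in S'}\ \prod_{j:\,w\in B_j}\frac{1+\sigma_j}{2},$$
where $S'$ is the set of neighbors that survive all proposals in $[0,t]$ outside the slice.

Average over these signs, take absolute values, and then drop the requirement that earlier slices are not good. This gives
$$|\mathbb Ee^{\mathrm i\theta K(t)}|\le2^{-\ln^2z}+\lceil\ln^2z\rceil\sup_{\text{good slices}}\mathbb E_{S'}\big|\mathbb E_\sigma e^{\mathrm i\theta f}\big|. \tag{A2}$$
Here $S'$ has the unconditioned law of $S(t')$, with $t'=t-s\in[t_0/2,t_1]$. From now on, fix a good slice.

**Step 2: removing the nonlinear part.** Write $f=f_\emptyset+\sum_jf_j\sigma_j+Q$, where $Q$ contains the terms of degree at least two. The coefficient of $\prod_{j\in\mathcal J}\sigma_j$ in $f$ is
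$$\sum_{w\in S'\cap B_{\mathcal J}}2^{-\nu(w)}.$$
Thus $Q$ has degree at most $D$, and $\theta^2\mathbb E_\sigma Q^2\le z^{-\eta/2}$.

For a polynomial of degree at most $D$ in independent fair signs and $u\ge2$, the hypercontractive inequality [12, Theorem 9.21] states that $\|Q\|_u\le(u-1)^{D/2}\|Q\|_2$. Fix an even $u\ge16/\eta$. Replacing $e^{\mathrm i\theta Q}$ by its Taylor polynomial of degree $u-1$ then costs at most $\mathbb E_\sigma|\theta Q|^u=O(z^{-4})$.

Each power of $Q$ in that polynomial is a combination of monomials with $|\mathcal J|\le Du$. The coefficients are nonnegative and are largest when $S'$ contains all neighbors of $v$. In that case they sum to at most $(2z)^u$. Each monomial satisfies
$$\Big|\mathbb E_\sigma\Big[e^{\mathrm i\theta\sum_jf_j\sigma_j}\prod_{j\in\mathcal J}\sigma_j\Big]\Big|\le\prod_{j\notin\mathcal J}|\cos\theta f_j|.$$
By (A2), it is therefore enough to show that, for every fixed $\mathcal J$ with $|\mathcal J|\le Du$,
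$$\mathbb E_{S'}\prod_{j\notin\mathcal J}|\cos\theta f_j|\le e^{-\Omega(z^{\gamma/2})}. \tag{A3}$$

**Step 3: reduction to one block.** The sets $B_j^\circ=\{w\in B_j:\nu(w)=1\}$ are disjoint. Discard the indices in $\mathcal J$ and those with $|B_j^\circ|<|B_j|/2$. By condition 3, this reduces $\sum_j|B_j|$ by at most $Duc+2nH\le3nH$.

At least $7nH$ remains, and each $|B_j|\le c\le H$. We can therefore form $2n$ disjoint blocks of the remaining indices, each with $H\le\sum_j|B_j|\le2H$. By Hölder's inequality, the left side of (A3) is at most
$$\max_{\text{blocks}}\ \mathbb E_{S'}\prod_{j\in\text{block}}\cos^{2n}(\theta f_j). \tag{A4}$$

**Step 4: independence within a block.** Fix a block and let $U$ be the union of its sets $B_j$. Call $y$ *shared* if it lies in $A_w$ for at least two $w\in U$. Each such $A_w$ contains at most $2Hc=o(z/\ln z)$ shared nodes.

Realize $S'$ as $S(t')$. The number of members of $U$ removed by shared nodes is at most
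$$Z=\sum_{y\text{ shared}}|B_y\cap U|\,\mathbf 1\{T_y\le t'\}.$$
The summands are independent and lie in $[0,c]$, and $\mathbb EZ\le4H^2ct'=o(H)$. Since $\mathbb Ee^{Z/c}\le e^{2\mathbb EZ/c}$, we get $\Pr(Z\ge H/4)\le e^{-z^\gamma/5}$.

Condition on the shared ringing times, with $Z<H/4$. The events $w\in S'$ for $w\in U$ are now independent. Condition also on those with $\nu(w)\ge2$.

Then $f_j=\text{const}+Y_j/2$, where the $Y_j$ are independent. Each $Y_j$ is a sum of $n_j\le c$ independent Bernoulli variables, one for each member of $B_j^\circ$ not removed by a shared node. Thus $\sum_jn_j\ge H/2-H/4=H/4$.

Each success probability has the form $e^{-t'k}$ with $z/2\le k\le(1+\delta)z$. It is at most $e^{-\eta/16}$ and at least
$$(l/4z)^{(1+\delta)/(1-\delta)}=z^{-o(1)}\,l/z.$$
Since $V/c\le(l/z)\ln z$, each Bernoulli variance is at least $z^{-\gamma/2}V/c$. Consequently,
$$\operatorname{Var}Y_j\ge x_jV,\qquad x_j=\frac{n_jz^{-\gamma/2}}{c}\in[0,1],\qquad \sum_jx_j\ge\frac{z^{\gamma/2}}4. \tag{A5}$$

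**Step 5: a single factor.** Let $W$ be half the sum of $2n$ independent fair signs, so that $\cos^{2n}x=\mathbb Ee^{2\mathrm ixW}$. A sum $Y$ of independent Bernoulli variables obeys
$$|\mathbb Ee^{\mathrm i\varphi Y}|\le\exp\big(-2\sin^2(\varphi/2)\operatorname{Var}Y\big).$$
Under the conditioning of Step 4, it follows that
$$\mathbb E\cos^{2n}(\theta f_j)\le\mathbb E_W\exp\big(-2x_jV\sin^2(\theta W/2)\big).$$

The event $\sqrt n/2\le|W|\le\sqrt n$ has positive probability for every $n\ge1$. By the central limit theorem, this probability is bounded below by an absolute constant.

Since $1/V\le\theta^2n\le1+\pi^2$, on this event $1/(4\sqrt V)\le\theta|W|/2\le1.7$. Hence $V\sin^2(\theta W/2)$ is also bounded below by an absolute positive constant there. We conclude that
$$\mathbb E\cos^{2n}(\theta f_j)\le1-\Omega(x_j).$$

Multiplying over the block and using (A5), we bound (A4) by $e^{-\Omega(z^{\gamma/2})}+e^{-z^\gamma/5}$. This proves (A3), and with it (15).
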